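\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\agr}{\operatorname{agr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\DP}{\textsc{Disjoint Paths}}
\newcommand{\MDP}{\textsc{Maximum Disjoint Paths}}
\newcommand{\MHP}{\textsc{Maximum Disjoint $\cH$-Paths}}

\title{A trichotomy for the fixed-parameter approximability\\ of maximum disjoint paths with restricted demands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \MDP{} consists of an undirected supply graph $G$, a demand graph $H$ on a set of terminals of $G$, and an integer $k$. The goal is to find $k$ vertex-disjoint paths of $G$, each joining two terminals that are adjacent in $H$. Marx and Wollan determined the hereditary classes $\cH$ of demand graphs for which this is fixed-parameter tractable in $k$. For classes that exclude an induced matching, they also gave an FPT approximation, which finds $\Omega(\log k)$ paths when $k$ paths exist. We give a deterministic FPT algorithm that finds $k/2$ paths for every such class. Together with two lower bounds, which assume the Parameterized Inapproximability Hypothesis (a consequence of ETH), it classifies all hereditary classes $\cH$.
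\begin{itemize}
\item If $\cH$ omits some matching and some skew biclique, the problem can be solved exactly in FPT time, as shown by Marx and Wollan.
\item If $\cH$ omits some matching but no skew biclique, the problem has an FPT $2$-approximation, but no FPT $(1+\varepsilon_0)$-approximation for an absolute constant $\varepsilon_0>0$.
\item If $\cH$ omits no matching, the problem has no constant-factor FPT approximation. Under ETH, even the ratio $o(\log k/(\log\log k)^2)$ is impossible.
\end{itemize}
\end{abstract}

\section{Introduction}

In the \DP{} problem, $k$ given pairs of vertices of an undirected graph have to be connected by $k$ paths, no two of which share a vertex. A central algorithmic consequence of the theory of graph minors is that this problem is \emph{fixed-parameter tractable (FPT)} in $k$.

\begin{theorem}[Robertson and Seymour \cite{RS}]\label{thm:RS}
Given an instance of \DP{} with $k$ pairs, one can find the paths, or decide that they do not exist, in time $f(k)\cdot n^{O(1)}$.
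\end{theorem}

We study the version in which the $k$ pairs must also be selected from a long list. The list is given by a \emph{demand graph} $H$ on a set $T\subseteq V(G)$ of \emph{terminals} of the \emph{supply graph} $G$. A path of $G$ is \emph{valid} if its two ends are adjacent in $H$. For a class $\cH$ of graphs, Marx and Wollan \cite{MW} introduced the following restriction of \MDP.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\MHP\\
\textbf{Input:} A supply graph $G$, terminals $T$, a demand graph $H\in\cH$, and an integer $k$.\\
\textbf{Find:} $k$ valid paths that are pairwise vertex-disjoint.
\end{minipage}}
\end{center}

Two families of demand graphs govern its complexity. The \emph{matching} $M_r$ consists of $r$ disjoint edges. The \emph{skew biclique} $S_r$ has vertices $a_1,\dots,a_r,b_1,\dots,b_r$ and edges $a_ib_j$ for $i\le j$. Let $\cH$ be \emph{hereditary}, that is, closed under induced subgraphs. Marx and Wollan proved that \MHP{} is FPT if $\cH$ omits some matching and some skew biclique, and W[1]-hard otherwise. They also proved that the valid paths have the \emph{Erd\H os--P\'osa property} exactly when $\cH$ omits some matching. This means that in the absence of $k$ disjoint valid paths, a set of vertices of size bounded in terms of $k$ meets all valid paths.

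Their classification leaves open how hard the hard cases are. An \emph{FPT $\rho(k)$-approximation} is an algorithm that runs in time $f(k)\cdot n^{O(1)}$ and returns at least $k/\rho(k)$ disjoint valid paths whenever $k$ such paths exist. If $\cH$ omits a matching, the Erd\H os--P\'osa bound of \cite{MW} gives an FPT algorithm that returns $\Omega(\log k)$ paths, so its ratio is $O(k/\log k)$. For unrestricted demands, Lampis and Vasilakis \cite{LV} ruled out an FPT approximation scheme parameterized by pathwidth. Constant ratios have been ruled out for two related problems: by W{\l}odarczyk \cite{Wlo} in acyclic digraphs, and by Bentert, Fomin and Golovach \cite{BFG} when the paths must be shortest paths. In polynomial time, the general problem has an $O(\sqrt n)$-approximation \cite{KS} and is hard to approximate within almost polynomial factors \cite{CKN}.

Our lower bounds use a standard hypothesis. A \emph{binary CSP} has $\kappa$ variables with domain $[n]$, and constraints that each restrict two variables. Its \emph{value} is the largest fraction of the constraints satisfied by an assignment. The \emph{Parameterized Inapproximability Hypothesis (PIH)} \cite{LRSZ} says that, for some $\varepsilon>0$, no algorithm with running time $f(\kappa)\cdot n^{O(1)}$ distinguishes value $1$ from value at most $1-\varepsilon$. One may assume that each variable occurs in at most three constraints \cite[Lemma~4.4]{LRSZ}. PIH follows from the Exponential Time Hypothesis (ETH) \cite{GLRSW1}.

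\medskip\noindent\textbf{Our results.}
The principal result is that an excluded matching always allows ratio $2$. The size of the excluded matching affects only the running time.

\begin{theorem}[Excluding an induced matching implies a $2$-approximation]\label{thm:alg}
There is a deterministic algorithm that, given an instance $(G,T,H,k)$ and an integer $r$ such that $H$ has no induced $M_r$, runs in time $f(k,r)\cdot n^{O(1)}$ and either returns at least $k/2$ disjoint valid paths or correctly reports that there are no $k$ disjoint valid paths.
\end{theorem}

The theorem covers, for instance, all split graphs and the complements of all chordal graphs. It also covers demands that allow a source to be connected to a sink whenever the value of the source is at most that of the sink. Each of these families contains all skew bicliques. The next two theorems show that Theorem~\ref{thm:alg} extends to no further hereditary class, and that it cannot be improved to an approximation scheme.

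\begin{theorem}[Inapproximability for matchings]\label{thm:matching}
Suppose that $\cH$ contains every matching. Assuming PIH, \MHP{} has no FPT approximation with constant ratio. Assuming ETH, it has none with ratio $o(\log k/(\log\log k)^2)$. Both statements hold for supply graphs of maximum degree $3$ and pathwidth $O(k)$.
\end{theorem}

\begin{theorem}[Inapproximability for skew bicliques]\label{thm:skew}
Assuming PIH, there is an $\varepsilon_0>0$ such that \MHP{} has no FPT $(1+\varepsilon_0)$-approximation for any hereditary class $\cH$ that contains every skew biclique.
\end{theorem}

Combining these theorems with the exact algorithm of \cite{MW} gives the classification.

\begin{theorem}[Main theorem: characterizing approximability]\label{thm:main}
Assume PIH, and let $\cH$ be a hereditary class of graphs.
\begin{itemize}
\item If $M_r,S_r\notin\cH$ for some $r$, then \MHP{} is FPT.
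\item If $\cH$ omits some matching and contains every skew biclique, then \MHP{} has an FPT $2$-approximation and no FPT $(1+\varepsilon_0)$-approximation.
\item If $\cH$ contains every matching, then \MHP{} has no FPT approximation with constant ratio.
\end{itemize}
\end{theorem}

We do not determine the optimal constant in the second case, and we prove no upper bound in the third.

\medskip\noindent\textbf{Our techniques.}
As in \cite{MW}, the algorithm first finds a small set $Z$ that meets every valid path. It then looks for a few representative ways of linking terminals of $G-Z$ to $Z$, in the spirit of Monien \cite{Mon}. Each such linkage is described by a vector of terminals. When skew bicliques are present, no small set of vectors can replace every vector in all coordinates. We show that a small set can replace every vector in \emph{half} of its coordinates.

To prove this, we let the coordinates vote between two vectors. By the minimax theorem, some probability distribution on the vectors is not beaten, in expectation, by any single vector. Such distributions are the maximal lotteries of social choice theory \cite{Fis}, and Alon et al.\ \cite{ABKKW} used the same principle to dominate majority tournaments. We compute an approximate one although the vectors are given only implicitly. The excluded matching ensures that, after a bounded number of recursive steps, not losing the vote means being a usable replacement in half of the coordinates. Finally, we process the graph in an order that exposes each path to this loss only once.

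For Theorem~\ref{thm:matching}, we use the fact that disjoint paths crossing a planar grid keep their order. This gives inequalities between the choices of terminals, as in \textsc{Grid Tiling with $\le$} \cite{MS}. Cycles of inequalities force equalities, but an approximate solution can break the cycles by dropping paths. We therefore superimpose $D$ levels of paths, which read successive digits of a lexicographic order. Each level forces equality in the digits read by the levels before it. So a solution must either satisfy many constraints of a CSP or use essentially one level at each place. Large girth makes detours expensive, an idea of Andrews and Zhang \cite{AZ}. Theorem~\ref{thm:skew} uses a selection gadget modelled on the one in \cite{MW}.

\medskip\noindent\textbf{Another reading of the results.}
Theorem~\ref{thm:main} gives an algorithmic meaning to the Erd\H os--P\'osa property, and it shows that approximation schemes add nothing to exact algorithms.

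\begin{corollary}
Assume PIH, and let $\cH$ be hereditary. The following are equivalent for \MHP: the valid paths have the Erd\H os--P\'osa property; there is an FPT approximation with some constant ratio; there is an FPT $2$-approximation. Moreover, there is an FPT $(1+\varepsilon)$-approximation for every $\varepsilon>0$ if and only if the problem is FPT.
\end{corollary}

Theorems~\ref{thm:alg} and~\ref{thm:matching} also hold for edge-disjoint paths. For the algorithm, attach $k$ pendant edges to each terminal and pass to the line graph. This replaces each vertex of $H$ by $k$ nonadjacent twins, which creates no larger induced matching. The instances in the lower bound have maximum degree $3$ and terminals of degree $1$, so the two notions of disjointness agree on them.

\medskip\noindent\textbf{Notation.}
We write $[n]=\{1,\dots,n\}$, and logarithms have base $2$. The letter $f$ denotes a computable function, not always the same one. ``Disjoint'' means vertex-disjoint. We repeatedly use the following fact about a grid with $p+1$ rows: any $p$ vertices of the top row can be joined to any $p$ vertices of the bottom row by disjoint paths. Indeed, fewer than $p$ vertices miss a row and a column through each of the two sets, so Menger's theorem applies. By planarity, disjoint paths from the top row to the bottom row preserve the left-to-right order.

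\section{Excluding induced matchings: the FPT 2-approximation}

In this section we prove Theorem~\ref{thm:alg}. We need two results of Marx and Wollan.

\begin{theorem}[Hitting set {\cite[Theorem~1.2]{MW}}]\label{thm:EP}
If $H$ has no induced $M_r$, then in time $f(k,r)\cdot n^{O(1)}$ one can find either $k$ disjoint valid paths or a set of $2^{O(k+r)}$ vertices that meets every valid path.
\end{theorem}

\begin{lemma}[Large cliques {\cite[Lemma~3.3]{MW}}]\label{lem:clique}
Given a clique of size $10k^2$ in $H$, one can find in polynomial time either $k$ disjoint valid paths or a terminal whose removal from $T$ and $H$ does not affect the existence of $k$ disjoint valid paths.
\end{lemma}

The new ingredient is a relaxed notion of representative set. A \emph{box oracle} for a set $\cR\subseteq A^d$ receives sets $A_1,\dots,A_d\subseteq A$. It returns an element of $\cR\cap(A_1\times\dots\times A_d)$ or reports that there is none.

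\begin{definition}
For $\mathbf a,\mathbf b\in V(H)^d$, let $\agr(\mathbf a,\mathbf b)$ be the number of indices $j$ with $a_jb_j\in E(H)$. A subset $\cR'$ of $\cR\subseteq V(H)^d$ is \emph{half-representative} if, whenever $\mathbf a\in\cR$ and $\mathbf b\in V(H)^d$ satisfy $\agr(\mathbf a,\mathbf b)=d$, some $\mathbf a'\in\cR'$ satisfies $\agr(\mathbf a',\mathbf b)\ge d/2$.
\end{definition}

\begin{lemma}[Half-representative sets]\label{lem:half}
Let $H$ be a graph with $n\ge2$ vertices and no induced $M_r$, let $c\ge1$, and let $\cR\subseteq V(H)^d$ be given by a box oracle. With $f(d,r,c)\cdot n^{O(1)}$ steps and oracle calls, one can find either a clique of size $c$ in $H$ or a half-representative subset of $\cR$ of size at most $(h\log n)^h$. Here $h$ is a computable function of $d$, $r$ and $c$.
\end{lemma}

The fraction $1/2$ is best possible. If $H=S_n$ and $\cR=\{(a_i,a_{n+1-i}):i\in[n]\}$, then each vector $(b_i,b_{n+1-i})$ agrees in both coordinates with exactly one member of $\cR$, and these members are distinct.

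We first derive the theorem from the lemma. Below we use that $(\ln n)^p\le p!\,n$, so powers of $\log n$ whose exponents depend only on the parameters are harmless.

\begin{proof}[Proof (of Theorem~\ref{thm:alg}, assuming Lemma~\ref{lem:half})]
Attach a new leaf to each terminal and move the demands to these leaves. This gives an equivalent instance. Apply Theorem~\ref{thm:EP}. Unless we are done, we obtain a set $Z$ of size $2^{O(k+r)}$ that meets every valid path. Replacing each terminal in $Z$ by its neighbor, we may assume $Z\cap T=\emptyset$. The two ends of a valid path then lie in different components of $G-Z$.

We will call Lemma~\ref{lem:half} with $c=10k^2$. Whenever it returns a clique, we apply Lemma~\ref{lem:clique}, and either finish or remove a terminal and start again. This happens at most $|T|$ times, so we may assume that no clique is returned.

\emph{Colorings and plans.}
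Color the components of $G-Z$ with the colors $1,\dots,2k$. By \cite{NSS}, we can construct $2^{O(k)}\log n$ colorings such that any set of at most $2k$ components receives distinct colors in one of them. We try all these colorings. Let $V_\gamma$ be the union of the components of color $\gamma$.

The vertices of $Z$ cut a valid path into a first segment, some middle segments, and a last segment. A \emph{plan} specifies, for each $i\in[k]$:
\begin{itemize}
\item a nonempty sequence of distinct vertices of $Z$, the $k$ sequences being pairwise disjoint;
\item a color for the first segment and a \emph{larger} color for the last segment;
\item for each two consecutive vertices of the sequence, either an edge joining them or a color for the middle segment between them.
\end{itemize}
The number of plans is bounded in terms of $k$ and $r$, and we try all of them.

A \emph{realization} of color $\gamma$ consists of one path for each segment of color $\gamma$, and these paths are disjoint outside $Z$. A middle segment is realized by a path between its two prescribed vertices of $Z$ whose interior is a nonempty subset of $V_\gamma$. A first or last segment is realized by a path from its prescribed vertex of $Z$ to a terminal, its \emph{free end}, with all other vertices in $V_\gamma$. One realization for each color, together with the edges in the plan, forms $k$ disjoint paths of $G$.

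Given a list of allowed terminals for each free end, we can find a realization respecting the lists, if one exists, in FPT time. Start with $G[V_\gamma]$. For each end of a segment at some $z\in Z$, add a new vertex adjacent to the neighbors of $z$ in $V_\gamma$. For each free end, add a new vertex adjacent to the terminals of $V_\gamma$ in its list. Then apply Theorem~\ref{thm:RS} to the at most $|Z|+k$ resulting pairs.

\emph{Branching.}
Let $I_\gamma$ be the set of indices whose first segment has color $\gamma$. We process the colors in increasing order. When processing $\gamma$, we fix a realization of color $\gamma$. This fixes the free end $s'_i$ of the first segment for each $i\in I_\gamma$. We also declare some indices in $I_\gamma$ \emph{active}.

Call a realization of color $\gamma$ \emph{admissible} if, for every active $i$ whose last segment has color $\gamma$, the free end of that segment is adjacent to $s'_i$ in $H$. This condition refers only to choices made for smaller colors. If there is no admissible realization, we abandon the branch. If $I_\gamma=\emptyset$, we fix any admissible realization.

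Otherwise, let $\cR_\gamma$ be the set of vectors $(s'_i)_{i\in I_\gamma}$ that occur in admissible realizations. Admissibility is a list condition, so we have a box oracle for $\cR_\gamma$. Compute a half-representative subset $\cR'_\gamma$ by Lemma~\ref{lem:half}. Branch over all $\mathbf a'\in\cR'_\gamma$ and all subsets of $I_\gamma$ of size at least $|I_\gamma|/2$. Fix an admissible realization with vector $\mathbf a'$, and declare the chosen subset active.

The branching tree has depth $2k$, and each node has at most $2^k(h\log n)^h$ children, where $h$ depends only on $k$ and $r$. So the running time is $f(k,r)\cdot n^{O(1)}$. A branch that processes all colors yields $k$ disjoint paths. Those with active indices are valid, and there are at least $k/2$ of them. If no branch gets this far, we report that there are no $k$ disjoint valid paths.

\emph{Correctness.}
Suppose that $P_1,\dots,P_k$ are disjoint valid paths. Take a coloring in which the components containing their ends have distinct colors. Name the ends $s_i$ and $t_i$ of $P_i$ so that $s_i$ has the smaller color, and consider the plan that these paths follow. We show that some branch maintains the following invariant: $s'_it_i\in E(H)$ for every active $i$.

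Suppose that the invariant holds before color $\gamma$ is processed. Then the segments of $P_1,\dots,P_k$ of color $\gamma$ form an admissible realization, so the branch is not abandoned. If $I_\gamma\neq\emptyset$, it also follows that $\mathbf a=(s_i)_{i\in I_\gamma}$ belongs to $\cR_\gamma$. This vector agrees with $\mathbf b=(t_i)_{i\in I_\gamma}$ in every coordinate. Hence some $\mathbf a'\in\cR'_\gamma$ agrees with $\mathbf b$ in at least half of the coordinates. The branch that chooses $\mathbf a'$ and activates exactly these coordinates maintains the invariant.
\end{proof}

\subsection{Dominating sets for majority votes}

Let $E$ be a finite set, and let $\sigma\colon E\times E\to\{-1,0,1\}$ satisfy $\sigma(e,e')=-\sigma(e',e)$. For $x,y\in E^d$, put $\sigma(x,y)=\sum_{j=1}^d\sigma(x_j,y_j)$. We regard this as the margin of $x$ over $y$ in a vote among the coordinates.

\begin{lemma}[Majority domination]\label{lem:vote}
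Let $\cY\subseteq E^d$ be a nonempty set given by a box oracle. With $(2d)^{O(d)}|E|^{O(1)}$ steps and oracle calls, one can find a set $X\subseteq\cY$ of size $O(d^2\log(2d|E|))$ such that for every $y\in\cY$ there is an $x\in X$ with $\sigma(x,y)\ge0$.
\end{lemma}

\begin{proof}
Put $\eta=1/(8d)$. Given functions $\omega_1,\dots,\omega_d\colon E\to[-1,1]$, we can maximize or minimize $\sum_j\omega_j(x_j)$ over $x\in\cY$ within additive error $\eta$. To do so, round the functions down to multiples of $\eta/d$, and make one oracle call for each of the $(2d)^{O(d)}$ possible vectors of rounded values. We call this \emph{approximate optimization}.

Let $F=[d]\times E$. For $x\in\cY$, define $\pi_x\in[-1,1]^F$ by $\pi_x(j,e)=\sigma(x_j,e)$. Let $\chi_x\in\{0,1\}^F$ be the indicator vector of $\{(j,x_j):j\in[d]\}$. Then $\langle\pi_x,\chi_y\rangle=\sigma(x,y)$. The zero-sum game on $\cY$ with payoff $\sigma$ is symmetric, so its value is $0$. Hence there is a convex combination $v^*$ of the vectors $\pi_x$ such that
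\begin{equation}\label{eq:lottery}
\langle v^*,\chi_y\rangle\ge0\qquad\text{for every }y\in\cY.
\end{equation}

We maintain a guess $v\in[-1,1]^F$ for $v^*$, initially $0$. In each round we either find $X$ or find a vector $u$ with
\begin{equation}\label{eq:progress}
\langle u,v^*-v\rangle\ge\eta\qquad\text{and}\qquad\|u\|_2^2\le d.
\end{equation}

A round uses the multiplicative weights rule \cite{AHK}, which has the following guarantee for some $\tau=O(\eta^{-2}\log(2|F|))$. In each step $t\in[\tau]$, the rule deterministically produces a probability vector $w_t$ on $F$, and then receives an arbitrary vector $\ell_t\in[-2,2]^F$. At the end,
\[
\frac1\tau\sum_t\langle w_t,\ell_t\rangle\le\frac1\tau\sum_t\ell_t(\varphi)+\eta\qquad\text{for every }\varphi\in F.
\]
In step $t$, we choose $x^t\in\cY$ approximately maximizing $\langle w_t,\pi_x\rangle$, and we supply $\ell_t=\pi_{x^t}-v$.

Suppose that $\langle w_t,\ell_t\rangle<-2\eta$ for some $t$. Then $\langle w_t,\pi_x\rangle<\langle w_t,v\rangle-\eta$ for every $x\in\cY$, and so the same holds with $v^*$ in place of $\pi_x$. Thus $u=-w_t$ satisfies \eqref{eq:progress}.

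Otherwise, the average $\bar\pi$ of the vectors $\pi_{x^t}$ satisfies $\bar\pi\ge v-3\eta$ in every coordinate. Choose $y\in\cY$ approximately minimizing $\langle\bar\pi,\chi_y\rangle$. If $\langle\bar\pi,\chi_y\rangle\le-1/2$, then
\[
\langle v,\chi_y\rangle\le-1/2+3\eta d=-1/8\le-\eta,
\]
and $u=\chi_y$ satisfies \eqref{eq:progress} by \eqref{eq:lottery}. If $\langle\bar\pi,\chi_y\rangle>-1/2$, then $\langle\bar\pi,\chi_{y'}\rangle>-1$ for every $y'\in\cY$. This quantity is the average of the integers $\sigma(x^t,y')$, so one of them is nonnegative. In this case we return $X=\{x^1,\dots,x^\tau\}$.

When a round ends with a vector $u$, we replace $v$ by $v+(\eta/d)u$. By \eqref{eq:progress}, this decreases $\|v-v^*\|_2^2$ by at least $\eta^2/d$. We then truncate the coordinates to $[-1,1]$, which does not increase the distance. To keep the numbers short, we also round them to multiples of $\eta^2/(8d|F|)$, which increases the squared distance by at most $\eta^2/(2d)$. Initially the squared distance is at most $|F|$, so there are $O(d|F|/\eta^2)$ rounds.
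\end{proof}

\subsection{Half-representative sets for vectors of terminals}

An \emph{arc} is an ordered pair $(a,b)$ with $ab\in E(H)$. Two arcs $(a,b)$ and $(a',b')$ \emph{clash} if neither $ab'$ nor $a'b$ is an edge of $H$.

\begin{lemma}\label{lem:ramsey}
There is a computable $\beta=\beta(r,c)$ such that, if $H$ has no induced $M_r$, then the ends of any $\beta$ pairwise clashing arcs include a clique of size $c$.
\end{lemma}

\begin{proof}
Let the arcs be $(a_i,b_i)$. Give the pair $\{i,j\}$ color $1$ if $a_ia_j\in E(H)$, otherwise color $2$ if $b_ib_j\in E(H)$, and otherwise color $3$. For large $\beta$, Ramsey's theorem gives $c$ indices whose pairs all have color $1$, or $c$ indices whose pairs all have color $2$, or $r$ indices whose pairs all have color $3$. The first two outcomes give a clique. In the last, there is no edge between $\{a_i,b_i\}$ and $\{a_j,b_j\}$ for distinct chosen $i,j$. In particular these two sets are disjoint, since each is an edge. So the $r$ arcs form an induced $M_r$, a contradiction.
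\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:half})]
Let $E$ be the set of arcs, and define
\[
\sigma\bigl((a,b),(a',b')\bigr)=[\,ab'\in E(H)\,]-[\,a'b\in E(H)\,],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise. We identify an element of $E^d$ with the pair $(\mathbf a,\mathbf b)$ formed by its vector of tails and its vector of heads.

We build a search tree. Each node stores sets $L_1,\dots,L_d$ of arcs, which are empty at the root. Let $E_j$ be the set of arcs that clash with every arc of $L_j$, and let $\cY$ be the set of all $(\mathbf a,\mathbf b)\in E_1\times\dots\times E_d$ with $\mathbf a\in\cR$. To answer a box query $(E'_1,\dots,E'_d)$ for $\cY$, ask the oracle for $\cR$ with the sets of tails of $E_j\cap E'_j$, and complete the answer to a vector of arcs.

If $\cY$ is empty, the node is a leaf. Otherwise, compute $X\subseteq\cY$ by Lemma~\ref{lem:vote}, and add the vector of tails of each member of $X$ to $\cR'$. For each $x\in X$ and $j\in[d]$, create a child by adding $x_j$ to $L_j$.

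Since $x_j\in E_j$, and no arc clashes with itself, $L_j$ grows by one arc and remains pairwise clashing. If some $L_j$ reaches size $\beta$, we return a clique by Lemma~\ref{lem:ramsey}. Otherwise the tree has depth less than $d\beta$, and each node has $O(d^3\log(dn))$ children. The bounds on $|\cR'|$ and on the running time follow.

It remains to show that $\cR'$ is half-representative. Let $\mathbf a\in\cR$ and $\agr(\mathbf a,\mathbf b)=d$. Then $y=(\mathbf a,\mathbf b)$ belongs to the set $\cY$ of the root. Consider a deepest node whose set $\cY$ contains $y$, and let $X$ be the set computed there. Choose $x=(\mathbf a',\mathbf b')\in X$ with $\sigma(x,y)\ge0$. This inequality says that
\[
\agr(\mathbf a',\mathbf b)\ge\agr(\mathbf a,\mathbf b').
\]
For no $j$ do $x_j$ and $y_j$ clash, as otherwise $y$ would belong to the set $\cY$ of a child. Therefore
\[
\agr(\mathbf a',\mathbf b)+\agr(\mathbf a,\mathbf b')\ge d.
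\]
Together these give $\agr(\mathbf a',\mathbf b)\ge d/2$, and $\mathbf a'\in\cR'$.
\end{proof}

\section{Inapproximability results: matchings}

A \emph{game} is a binary CSP whose variables are divided into \emph{left} and \emph{right} ones, with each constraint $e$ given by a relation $\Pi_e\subseteq[n]\times[n]$ between a left and a right variable. From now on, $n$ denotes the domain size. We assume that every variable occurs in a constraint and that every relation is nonempty. Theorem~\ref{thm:matching} follows from the next reduction.

\begin{theorem}\label{thm:reduction}
Given a game with $m$ constraints and an integer $D\ge2$, one can construct in time $f(m,D)\cdot n^{O(D)}$ an instance $(G,T,H,k)$ with the following properties.
\begin{enumerate}
\item $H$ is a matching, $G$ has maximum degree $3$ and pathwidth $O(k)$, all terminals have degree $1$, and $2^D\le k\le(mD)^{O(D)}$.
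\item If the game has value $1$, then there are $k$ disjoint valid paths.
\item If the game has value at most $D^{-7}$, then there are at most $57k/D$ disjoint valid paths.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof (of Theorem~\ref{thm:matching}, assuming Theorem~\ref{thm:reduction})]
Start with a binary CSP that has $m_0$ constraints and value either $1$ or at most $1-\varepsilon$. Form the usual game with a left variable for each constraint, whose values are the satisfying pairs, and a right variable for each original variable. Its $2m_0$ constraints check consistency. Its value is $1$ in the first case and at most $1-\varepsilon/2$ in the second.

In each constraint of this game, the left value determines the right one. For such games, Rao's parallel repetition theorem \cite{Rao} bounds the value of the $t$-fold product in the second case by $2^{-ct}$, where $c>0$ depends only on $\varepsilon$. Taking $t=O(\log D)$, we obtain a game with $m=(2m_0)^t$ constraints, domain size $n^{2t}$, and value $1$ or at most $D^{-7}$. Apply Theorem~\ref{thm:reduction} to it. An approximation with ratio less than $D/57$ distinguishes the two cases. With constant $D$, this proves the statement under PIH.

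For the second statement, we use a result of Guruswami et al.\ \cite{GLRSW2}. Under ETH, for some $\varepsilon>0$, distinguishing value $1$ from value at most $1-\varepsilon$ for binary CSPs with $\kappa$ variables and $O(\kappa)$ constraints requires time $f(\kappa)\cdot n^{\kappa^{1-o(1)}}$. Take $D=\lfloor\kappa^{1/3}\rfloor$. Then $m=D^{O(\log D)}$, so $\log k=O(D\log^2D)$. Also $\log\log k\ge\log D$. Hence $D=\Omega(\log k/(\log\log k)^2)$. An FPT approximation with ratio $o(\log k/(\log\log k)^2)$ would thus distinguish the two cases for all large $\kappa$. It would do so in time $f(\kappa)\cdot n^{O(tD)}\le f(\kappa)\cdot n^{O(\sqrt\kappa)}$, a contradiction.
\end{proof}

\subsection{The construction}\label{sec:construction}

Put $q=D^3$, $W=D^4$ and $N=(2mD)^{20D}$.

\medskip\noindent\textbf{Lines, windows and blocks.}
An \emph{incidence} is a pair $(e,\mathrm{left})$ or $(e,\mathrm{right})$, where $e$ is a constraint. We write $\var(\cdot)$ for the corresponding variable of $e$. A \emph{type} is a sequence $w=(w_1,\dots,w_D)$ of incidences. For each type we create $N$ objects called \emph{lines}. Each line is a sequence of $W$ \emph{windows}. The total number of windows is $V=NW(2m)^D$.

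A \emph{block of level} $\ell\in[D]$ is specified by variables $x_1,\dots,x_{\ell-1}$ and a constraint $e$. Its \emph{left side} consists of the windows of all lines whose type satisfies
\[
\var(w_i)=x_i\ \text{ for } i<\ell,\qquad w_\ell=(e,\mathrm{left}).
\]
Its \emph{right side} is defined with $(e,\mathrm{right})$ instead. The two sides have the same size $s\ge NW$, called the \emph{size} of the block. It depends on $x_1,\dots,x_{\ell-1}$ but not on $e$. For each level, the sides of the blocks partition the windows. So the sizes of the blocks of one level sum to $V/2$.

A \emph{link} belongs to one block and joins a window of its left side to a window of its right side. The level of a link is the level of its block. The following lemma is proved in Section~\ref{sec:links}.

\begin{lemma}[Choice of links]\label{lem:links}
In time $f(m,D)$ one can find a set of links with the following properties.
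\begin{enumerate}[label=\textup{(L\arabic*)}]
\item The number $k$ of links is at least $DqV/4$.
\item In a block of size $s$, at most $2q|S||S'|/s+3s$ links join any subset $S$ of the left side to any subset $S'$ of the right side.
\item Consider a block of level $\ell$ and size $s$, and put $Q=(2m)^{D-\ell}$. For any two sequences $y,y'$ of $D-\ell$ incidences, at most $3qs/Q^2$ links of the block join a left line whose type ends with $y$ to a right line whose type ends with $y'$.
\item The multigraph formed by the lines and the links has no cycle of length at most $D$. In particular, it has no parallel edges.
\end{enumerate}
\end{lemma}

By (L2), a block of size $s$ has at most $5qs$ links. With (L1), this gives $2^D\le k\le(mD)^{O(D)}$.

\medskip\noindent\textbf{The instance.}
Order the links at each line so that links at earlier windows come first. Consider a link $\lambda$ in a block of level $\ell$ with constraint $e$, from a line $z$ on the left side to a line $z'$ on the right side. For all $a,a'\in[n]^D$ with
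\begin{equation}\label{eq:demand}
a_i=a'_i\ \text{ for } i<\ell,\qquad (a_\ell,a'_\ell)\in\Pi_e,
\end{equation}
create two new terminals that are adjacent in $H$. One belongs to $z$ and has label $(a,\lambda)$. The other belongs to $z'$ and has label $(a',\lambda)$. Thus $H$ is a matching.

A line with $p\ge1$ links is represented in $G$ by a sufficiently wide grid with $p+1$ rows. Its terminals are attached as leaves to distinct vertices of the top row. They appear from left to right in the lexicographic order of their vectors. Ties are broken by the order of the links, and then arbitrarily. Its links are assigned, in their order, to distinct vertices of the bottom row, called \emph{ports}. Each link becomes an edge between its two ports.

Finally, split each vertex of degree $4$ into two adjacent vertices of degree $3$, respecting the planar embedding of its grid. Disjoint paths in the original grid lift to the new one, and disjoint paths from terminals to ports still preserve order. Deleting one end of each link leaves subgraphs of split grids with at most $k+1$ rows, so the pathwidth is $O(k)$. This proves the first statement of Theorem~\ref{thm:reduction}.

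For the second statement, let $\phi$ be a satisfying assignment. Give a line of type $w$ the vector $(\phi(\var(w_1)),\dots,\phi(\var(w_D)))$. The vectors at the two ends of any link satisfy \eqref{eq:demand}, so they determine a demand pair for that link. The terminals selected on one line all have the same vector, so they appear in the order of their links. Hence they can be joined to their own ports by disjoint paths. This gives $k$ disjoint valid paths.

\subsection{Bounding the number of paths}

We now prove the third statement of Theorem~\ref{thm:reduction}. Suppose that the game has value at most $D^{-7}$, and fix a set of disjoint valid paths.

At most $k/D$ of the paths use $D$ or more links. Consider any other path, and let $\lambda$ be the link in the labels of its ends. The links that it uses form a trail of length less than $D$ between the two lines of $\lambda$. By (L4), this trail consists of $\lambda$ alone.

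Let $K$ be the set of links used by these other paths. Each link of $K$ \emph{places} a vector of $[n]^D$ at each of its two windows, namely the vector of the terminal of its path on that line. The two vectors satisfy \eqref{eq:demand}. Moreover, by planarity,
\begin{equation}\label{eq:monotone}
\text{the vectors placed on a line are lexicographically nondecreasing in the order of the links.}
\end{equation}
It suffices to prove the following lemma. By (L1), it gives $|K|\le56k/D$, and so there are at most $57k/D$ paths in total.

\begin{lemma}
$|K|\le14qV$.
\end{lemma}

\begin{proof}
Applying (L2) to both sides of every block of one level shows that, for every set $S$ of windows,
\begin{equation}\label{eq:touch}
\text{at most } 2q|S|+3V \text{ links of any given level have an end in } S.
\end{equation}
We discard links from $K$ in three steps and then count the rest. The placed vectors always refer to the original set $K$. We use $3D\le q$ throughout.

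Let $B$ be a block of level $\ell\ge2$ and size $s$. The two vectors of a link of $K$ in $B$ have the same first $\ell-1$ coordinates, which we call the \emph{prefix} of the link. Sort these at most $5qs$ prefixes, with multiplicity, and choose at most $D^2$ evenly spaced ones as the \emph{thresholds} of $B$. The thresholds leave at most $D^2+1$ open intervals of $[n]^{\ell-1}$, called \emph{gaps}, and each gap contains the prefixes of at most $5qs/D^2$ links. A \emph{part} of $B$ is a gap or a single threshold. So the parts divide $[n]^{\ell-1}$ into at most $2D^2+1$ intervals.

\emph{Step 1: mixed windows.}
A window is \emph{mixed at level} $\ell\ge2$ if two vectors placed at it, by links of any levels, have their first $\ell-1$ coordinates in different parts of the level-$\ell$ block containing it. All windows of a line lie in the same block of level $\ell$. So by \eqref{eq:monotone}, at most $2D^2$ windows of each line are mixed at level $\ell$. In total, at most $2D^3V/W=2V/D$ windows are mixed at some level. Discard all links at these windows. By \eqref{eq:touch}, their number is at most
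\[
D\,(4qV/D+3V)\le5qV.
\]

\emph{Step 2: prefixes in gaps.}
Discard every remaining link of level at least $2$ whose prefix lies in a gap of its block. Fix a block of size $s$ and a gap $I$. Let $S_I$ and $S'_I$ be the sets of left and right ends of the links discarded for $I$. These windows are not mixed, so different gaps of the block give disjoint sets. By the choice of thresholds and (L2), the number of links discarded for $I$ is at most
\[
\min\Bigl\{\frac{5qs}{D^2},\ \frac{2q|S_I||S'_I|}{s}+3s\Bigr\}
\le\frac{\sqrt{10}\,q}{D}\sqrt{|S_I||S'_I|}+3s
\le\frac{\sqrt{10}\,q}{2D}\bigl(|S_I|+|S'_I|\bigr)+3s.
\]
Summing over the gaps gives at most $\bigl(\sqrt{10}\,q/D+3(D^2+1)\bigr)s$. The sizes of all blocks sum to $DV/2$, so this step discards at most $4qV$ links.

Let $K'$ be the set of links that remain. If a window is an end of a link of $K'$ of level $\ell\ge2$, then the prefix of that link is a threshold and the window is not mixed. Hence \emph{every} vector placed at that window begins with this threshold.

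\emph{Step 3: deepest links.}
The \emph{depth} of a window is the largest level of a link of $K'$ at it, or $0$ if there is no such link. Discard every link of $K'$ whose level equals the depth of one of its ends. For each $\ell$, apply \eqref{eq:touch} to level $\ell$ and the set of windows of depth $\ell$. These sets are disjoint, so this step discards at most $2qV+3DV\le3qV$ links.

\emph{The surviving links.}
For a type $w$ and a level $\ell$, consider the blocks of levels $\ell+1,\dots,D$ that contain the lines of type $w$. Let $\Lambda_\ell(w)\subseteq[n]$ be the set of $\ell$-th coordinates of their thresholds. Then $|\Lambda_\ell(w)|\le D^3$. By the definition of blocks, $\Lambda_\ell(w)$ depends only on
\[
\var(w_1),\dots,\var(w_\ell)\qquad\text{and}\qquad w_{\ell+1},\dots,w_D.
\]
In particular, it depends on $w_\ell$ only through its variable, and not through its constraint.

Both ends of a surviving link of level $\ell$ have depth greater than $\ell$. So at each end, the $\ell$-th coordinate of its vector lies in $\Lambda_\ell(w)$, where $w$ is the type of the line at that end. These two coordinates satisfy the constraint of its block.

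Now fix $\ell$, variables $x_1,\dots,x_{\ell-1}$, and two sequences $y,y'$ of $D-\ell$ incidences. Give each left variable $x$ the list $\Lambda_\ell$ determined by $x_1,\dots,x_{\ell-1},x$ and $y$. Give each right variable its list in the same way, using $y'$. Call a constraint \emph{covered} if it is satisfied by some pair of values from the lists of its variables. Choosing a random value from each nonempty list satisfies every covered constraint with probability at least $D^{-6}$. Since the game has value at most $D^{-7}$, at most $m/D$ constraints are covered.

The $m$ blocks specified by $x_1,\dots,x_{\ell-1}$ have a common size $s$. A surviving link in one of them whose types end with $y$ and $y'$ belongs to a block with a covered constraint. By (L3), there are at most $(m/D)\cdot3qs/Q^2$ such links. Summing over the $Q^2$ choices of $(y,y')$ gives $3q/D$ times the total size $ms$ of these blocks. Summing over all blocks, at most $(3q/D)\cdot DV/2\le2qV$ links survive.

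Altogether, $|K|\le(5+4+3+2)qV=14qV$.
\end{proof}

\subsection{Choosing the links}\label{sec:links}

\begin{proof}[Proof (of Lemma~\ref{lem:links})]
The number of candidate sets is bounded in terms of $m$ and $D$. So it suffices to prove existence and then search exhaustively.

In each block of size $s$, choose each of the $s^2$ possible links independently with probability $q/s$. If $Y$ is a sum of independent indicator variables with mean $\mu$, then $\mathbb E\,2^Y\le e^\mu$, and therefore
\[
\Pr[Y\ge2\mu+t]\le2^{-t}.
\]
There are at most $D(2m)^D$ blocks. Taking $t=3s$, we see that (L2) fails in a given block with probability at most $4^s2^{-3s}\le2^{-N}$. The count in (L3) has mean $\mu=qs/Q^2\ge N/Q\ge\sqrt N$. Taking $t=\mu$, each of the at most $D(2m)^{3D}\le\sqrt N$ conditions in (L3) fails with probability at most $2^{-\sqrt N}$. So (L2) and (L3) both hold with probability at least $4/5$. The expected number of links is $DqV/2$. By Chebyshev's inequality, there are at least $DqV/3$ links with probability at least $9/10$.

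The expected number of links at a given line is $DqW=D^8$. The expected number between two given lines is at most $DW^2q/(NW)=D^8/N$. So the expected number of cycles of length at most $D$ is at most
\[
\frac VW\sum_{j=2}^D\frac{D^{8j}}N\le\frac V{100}.
\]
With probability at least $9/10$, there are at most $V/10$ such cycles.

Take an outcome with all these properties, and delete one link from each short cycle. This gives (L4) and preserves (L2) and (L3). At least $DqV/3-V/10\ge DqV/4$ links remain.
\end{proof}

\section{Inapproximability results: skew bicliques}

In this section, each terminal is a \emph{source} or a \emph{sink} and has an integer \emph{value}. A path is valid if it joins a source to a sink whose value is at least that of the source. The resulting demand graph is an induced subgraph of a skew biclique. To see this, sort the terminals by value, with sources first among ties, and map the terminal in position $i$ to $a_i$ if it is a source and to $b_i$ if it is a sink. So it suffices to prove Theorem~\ref{thm:skew} for instances of this form.

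The reduction uses the following gadget, which we construct in Section~\ref{sec:gadget}.

\begin{lemma}[Selector]\label{lem:selector}
Given tuples $\tau^1,\dots,\tau^M\in\{-n,\dots,n\}^p$, one can construct in polynomial time a graph with sources and sinks, $p$ nonterminal vertices $o_1,\dots,o_p$ of degree $1$ called \emph{outputs}, and a set $X_0$ of five other vertices, such that the following hold.
\begin{enumerate}
\item Every valid path meets $X_0$.
\item For each $i\in[M]$, there are $5+p$ disjoint paths: five valid paths and, for each $j\in[p]$, a path from $o_j$ to a source of value $\tau^i_j$.
\item Consider $5+p$ disjoint paths: five valid paths, each containing exactly one vertex of $X_0$, and for each $j\in[p]$ a path from $o_j$ to a terminal. Then there is an $i\in[M]$ such that, for all $j$, the path from $o_j$ ends at a source of value $\tau^i_j$.
\end{enumerate}
\end{lemma}

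Negating all values and exchanging sources with sinks preserves validity. Applying this to a selector for the negated tuples gives a \emph{mirror selector}, which has the same properties with sinks in place of sources.

\begin{proof}[Proof (of Theorem~\ref{thm:skew})]
Take a binary CSP as in PIH, with $m$ constraints and with each variable occurring in one, two or three of them. We may assume that all relations are nonempty.

For a variable that occurs in $g$ constraints, take a selector for the tuples $(a,-a,\dots,a,-a)$ of length $2g$, where $a\in[n]$. For a constraint with relation $\Pi$, take a mirror selector for the tuples $(a,-a,b,-b)$, where $(a,b)\in\Pi$. For each occurrence of a variable in a constraint, identify one pair of outputs of the variable's gadget, in order, with the corresponding pair of outputs of the constraint's gadget.

Let $X$ consist of the $4m$ identified vertices and the sets $X_0$ of all gadgets, and put $k=|X|$. There are at most $3m$ gadgets, so $k\le19m$. Every valid path meets $X$. If the CSP is satisfiable, property~2 gives $k$ disjoint valid paths.

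Conversely, suppose that there are at least $(1-\varepsilon_0)k$ disjoint valid paths. Say that $k_1$ of them contain exactly one vertex of $X$ and $k_2$ contain more. Then $k_1+2k_2\le k$ and $k_1+k_2\ge(1-\varepsilon_0)k$, so $k_1\ge(1-2\varepsilon_0)k$. Call a gadget \emph{good} if each of its vertices in $X$ lies on one of these $k_1$ paths. At most $4\varepsilon_0k$ gadgets are not good.

An identified vertex is a nonterminal of degree $2$. So a path that meets $X$ only in this vertex has one end in each of the two adjacent gadgets. Hence property~3 applies to every good gadget and selects one of its tuples. Assign to each variable with a good gadget the value that it selects, and assign the other variables arbitrarily.

Suppose that the gadgets of a constraint and of one of its variables are both good, and that they select $a'$ and $a$, respectively, for this variable. The two paths between them are valid, so $a\le a'$ and $-a\le-a'$. Thus $a=a'$. It follows that a constraint is satisfied whenever its gadget and the gadgets of both its variables are good.

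Each gadget that is not good affects at most three constraints. So at most $12\varepsilon_0k\le228\varepsilon_0m$ constraints are violated. With $\varepsilon_0=\varepsilon/300$, the CSP has value greater than $1-\varepsilon$. Since $1/(1+\varepsilon_0)\ge1-\varepsilon_0$, an FPT $(1+\varepsilon_0)$-approximation would contradict PIH.
\end{proof}

\subsection{Constructing the selector}\label{sec:gadget}

A \emph{ladder} consists of an upper path $u_1u'_1u_2u'_2\dots u_Mu'_M$, a lower path $v'_1v_1v'_2v_2\dots v'_Mv_M$, and the edges $u'_iv'_i$ for $i\in[M]$. The $i$-th \emph{upper terminal} is a leaf attached to $u_i$, and the $i$-th \emph{lower terminal} is a leaf attached to $v_i$. Two \emph{blocking terminals} are leaves attached to $v'_1$ and $u'_M$. We call $u_1$ the \emph{left exit} and $v_M$ the \emph{right exit}.

\begin{lemma}\label{lem:ladder}
Suppose that a ladder contains three disjoint paths: one between the blocking terminals, and one from each exit to a terminal. Then the path from the left exit ends at an upper terminal, and the path from the right exit ends at a lower terminal. If their indices are $i$ and $j$, respectively, then $i\le j$. Conversely, three such paths exist whenever $i=j$.
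\end{lemma}

\begin{proof}
In the natural planar drawing, the path between the blocking terminals separates the left exit and the upper terminals from the right exit and the lower terminals. This proves the first claim. If $i>j$, then each of the three paths contains $u_{j+1}$ or $v_j$, which is impossible. If $i=j$, use the subpaths $u_1\dots u_i$ and $v_i\dots v_M$ for the exits, and $v'_1\dots v'_iu'_i\dots u'_M$ for the blocking terminals.
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{lem:selector})]
Put $C=2(M+n)$. The selector consists of two ladders and a grid with $p+3$ rows and $M(p+2)$ columns. The terminals of the ladders are as follows.
\begin{center}
\begin{tabular}{l|l|l|l}
 & $i$-th upper terminal & $i$-th lower terminal & blocking terminals\\ \hline
first ladder & source, $-3C-i$ & source, $-4C+i$ & a source and a sink, both $-5C$\\
second ladder & sink, $-2C+i$ & sink, $-3C-i$ & a source and a sink, both $-C$
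\end{tabular}
\end{center}
One leaf terminal is attached to each vertex of the top row of the grid. From left to right, these terminals form $M$ groups. Group $i$ consists of a sink of value $-4C+i$, then $p$ sources of values $\tau^i_1,\dots,\tau^i_p$, and then a source of value $-2C+i$.

Choose $p+2$ vertices of the bottom row as ports, and attach $o_1,\dots,o_p$ in order to the middle $p$ of them. Add three \emph{connectors}, each a new vertex of degree $2$. They join
\begin{itemize}
\item the left exit of the first ladder to the right exit of the second ladder,
\item the right exit of the first ladder to the leftmost port, and
\item the left exit of the second ladder to the rightmost port.
\end{itemize}
Let $X_0$ consist of the connectors, the blocking sink of the first ladder, and the blocking source of the second ladder.

After $X_0$ is deleted, the first ladder has only sources and the second has only sinks. In the grid, every sink has a smaller value than every source. This proves property~1. For property~2, use index $i$ in both ladders as in Lemma~\ref{lem:ladder}, and join the ports to the terminals of group $i$. Each of the five resulting paths through $X_0$ joins a source and a sink of equal value.

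For property~3, note that the five valid paths use all of $X_0$, so the paths from the outputs stay in the grid. The path ending at the blocking sink of the first ladder stays in that ladder. Its other end is the blocking source, since the other sources there have values greater than $-5C$. Similarly, the blocking terminals of the second ladder are joined inside that ladder. Each of the three remaining valid paths has one end on each side of its connector.

By Lemma~\ref{lem:ladder}, these three paths use an upper terminal $i_1$ and a lower terminal $i_2\ge i_1$ in the first ladder, and an upper terminal $i_3$ and a lower terminal $i_4\ge i_3$ in the second. Their validity gives three more inequalities.
\begin{itemize}
\item The path between the ladders joins a source of value $-3C-i_1$ to a sink of value $-3C-i_4$. Hence $i_4\le i_1$.
\item The path through the leftmost port starts at a source of value $-4C+i_2$. Hence it ends at the sink of a group $i_5\ge i_2$.
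\item The path through the rightmost port ends at a sink of value $-2C+i_3<-n$. Hence it starts at the last terminal of a group $i_6\le i_3$.
\end{itemize}
Thus $i_6\le i_3\le i_4\le i_1\le i_2\le i_5$. The $p+2$ paths in the grid preserve the left-to-right order, so $i_5\le i_6$, and all six indices equal one number $i$. The two outer paths therefore end at the first and last terminals of group $i$. The paths from $o_1,\dots,o_p$ must end, in order, at the $p$ terminals between them, which are sources of values $\tau^i_1,\dots,\tau^i_p$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ABKKW} N.~Alon, G.~Brightwell, H.~A. Kierstead, A.~V. Kostochka, and P.~Winkler. Dominating sets in $k$-majority tournaments. \emph{J. Combin. Theory Ser. B}, 96(3):374--387, 2006.

\bibitem{AZ} M.~Andrews and L.~Zhang. Logarithmic hardness of the undirected edge-disjoint paths problem. \emph{J. ACM}, 53(5):745--761, 2006.

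\bibitem{AHK} S.~Arora, E.~Hazan, and S.~Kale. The multiplicative weights update method: a meta-algorithm and applications. \emph{Theory of Computing}, 8:121--164, 2012.

\bibitem{BFG} M.~Bentert, F.~V. Fomin, and P.~A. Golovach. Tight approximation and kernelization bounds for vertex-disjoint shortest paths. arXiv:2402.15348.

\bibitem{CKN} J.~Chuzhoy, D.~H.~K. Kim, and R.~Nimavat. Almost polynomial hardness of node-disjoint paths in grids. \emph{Theory of Computing}, 17, 2021.

\bibitem{Fis} P.~C. Fishburn. Probabilistic social choice based on simple voting comparisons. \emph{Rev. Econom. Stud.}, 51(4):683--692, 1984.

\bibitem{GLRSW1} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Parameterized inapproximability hypothesis under ETH. In \emph{STOC}, 2024. arXiv:2311.16587.

\bibitem{GLRSW2} V.~Guruswami, B.~Lin, X.~Ren, Y.~Sun, and K.~Wu. Almost optimal time lower bound for approximating parameterized Clique, CSP, and more, under ETH. arXiv:2404.08870. Conference version in \emph{STOC}, 2025.

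\bibitem{KS} S.~G. Kolliopoulos and C.~Stein. Approximating disjoint-path problems using packing integer programs. \emph{Math. Program.}, 99(1):63--87, 2004.

\bibitem{LV} M.~Lampis and M.~Vasilakis. Parameterized maximum node-disjoint paths. arXiv:2404.14849.

\bibitem{LRSZ} D.~Lokshtanov, M.~S. Ramanujan, S.~Saurabh, and M.~Zehavi. Parameterized complexity and approximability of directed odd cycle transversal. In \emph{SODA}, 2020.

\bibitem{MS} D.~Marx and A.~Sidiropoulos. The limited blessing of low dimensionality: when $1-1/d$ is the best possible exponent for $d$-dimensional geometric problems. In \emph{SoCG}, 2014.

\bibitem{MW} D.~Marx and P.~Wollan. An exact characterization of tractable demand patterns for maximum disjoint path problems. In \emph{SODA}, 2015. Numbering refers to arXiv:1411.0871.

\bibitem{Mon} B.~Monien. How to find long paths efficiently. \emph{Ann. Discrete Math.}, 25:239--254, 1985.

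\bibitem{NSS} M.~Naor, L.~J. Schulman, and A.~Srinivasan. Splitters and near-optimal derandomization. In \emph{FOCS}, 1995.

\bibitem{Rao} A.~Rao. Parallel repetition in projection games and a concentration bound. \emph{SIAM J. Comput.}, 40(6):1871--1891, 2011.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B}, 63(1):65--110, 1995.

\bibitem{Wlo} M.~W{\l}odarczyk. Constant approximating disjoint paths on acyclic digraphs is W[1]-hard. In \emph{ISAAC}, 2024. arXiv:2409.03596.

\end{thebibliography}
\end{document}
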